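\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\B}{\mathscr{B}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\SBR}{\widehat{\mathrm{BR}}}

\title{Rationalizability When Players Learn From Data:\\ A Short Proof of Liang's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players estimate payoffs from shared data, using rules that converge uniformly to one belief. Liang (2019) showed that an analyst's confidence in an action tends to one if the action is strictly rationalizable in the limit, and to zero if it is not rationalizable there. I derive both conclusions from a lemma about one-person decisions and a single induction. The proof uses no duality argument and no notion of distance between belief hierarchies. It requires only continuous payoffs on a compact metric parameter space.
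\end{abstract}

\section{Introduction}

People who study the same evidence with different methods usually reach different estimates. More evidence may narrow the gap without ever closing it. An analyst who models these people as agreeing exactly therefore needs to know whether the remaining disagreement matters. In a game it might: each player responds to what the others believe, and a small difference could be amplified over many rounds of reasoning.

\citet{Liang} formalizes this question. In her model, a class of learning rules turns public data into a set of plausible beliefs about payoffs, and it is commonly certain that everyone's belief lies in this set. Her main theorem concerns rules that converge uniformly to a limiting belief. With probability approaching one, an action that is strictly rationalizable in the limit is rationalizable for every permitted type, and an action that is not rationalizable in the limit is rationalizable for none.

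This paper gives a simpler proof of that theorem. The idea is to bound each round of elimination using questions of one form: given this belief about payoffs, can this action be optimal when the opponents are confined to this set of action profiles? There are finitely many actions and sets to ask about. For each of them, the answers ``no'' and ``yes, strictly'' survive a small change in the belief. So a single neighborhood of the limiting belief preserves all such answers, and it can be reused in every round. No error is passed from one round to the next.

\subsection{Related Literature}

The model and the theorem are from \citet[Theorem 1]{Liang}, whose proof is the only one of the full statement that I know. It treats the two conclusions separately. For the first, it combines the dual characterization of rationalizability in \citet{CDFX} with a Lipschitz estimate for a maximized payoff difference and a comparison of the Wasserstein and Prokhorov metrics. For the second, it shows by induction on orders of belief that permitted types converge in the uniform-weak topology, and then applies a continuity theorem of \citet{CDFX}. None of these steps is needed here.

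The theorem belongs to a wider literature on the robustness of rationalizability. \citet{MTT} show that strictly rationalizable actions survive almost common certainty of payoffs. \citet{DFM} and \citet{WY} establish upper hemicontinuity of rationalizability in types. The second conclusion could be deduced from the latter result, but that would leave the work inside the citation. I borrow only the standard closed-graph argument behind such results, and apply it to one player's belief about the parameter.

Three other ingredients have precedents. Eliminating actions under a restriction on first-order beliefs is the idea of $\Delta$-rationalizability \citep{BS}. Conjectures that depend on the parameter and ignore the opponents' types already appear in Liang's proof of the first conclusion. And the two observations that open the proof of Lemma \ref{lem:rounds} are instances of the familiar monotonicity of best-reply sets; see \citet{GV} for a general version with finitely many states. My contribution is to combine these into one elementary argument for both conclusions.

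\section{Example}

A standard investment game shows the mechanism. Two players choose \emph{In} or \emph{Out}, with payoffs that depend on $\theta\in[-1,2]$:
\[
\begin{array}{ccc}
 & \textit{In} & \textit{Out}\\
\textit{In} & \theta,\ \theta & \theta-1,\ 0\\
\textit{Out} & 0,\ \theta-1 & 0,\ 0
\end{array}
\]
Consider a player whose expectation of $\theta$ is $m$, and whose opponent is confined to a nonempty set $R$. If $R$ contains \emph{In}, she can justify \emph{In} exactly when $m\geq0$; otherwise she needs $m\geq1$. If $R$ contains \emph{Out}, she can justify \emph{Out} exactly when $m\leq1$; otherwise she needs $m\leq0$.

Only the thresholds $0$ and $1$ appear. If the limiting expectation differs from both, then all nearby beliefs eliminate the same actions in the first round, hence in the second, and so on. If it equals $0$, then \emph{In} is rationalizable in the limit, but only through a tie, and any belief with $m<0$ eliminates it. This is why the first conclusion asks for strictness.

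\section{Approach}

This section recalls the framework of \citet{Liang}.

\subsection{Preliminaries}

\paragraph{Basic Game.} The player set $\mathcal I$ and the action sets $A_i$ are finite. Payoffs $u_i(a_i,a_{-i},\theta)$ are continuous in a parameter $\theta$, which lies in a compact metric space $\Theta$. They extend linearly to mixtures over $A_{-i}$.\footnote{Liang takes $\Theta$ to be a compact convex Euclidean set and payoffs to be Lipschitz in $\theta$, which is a special case.} The space $\Delta(X)$ of Borel probability measures on $X$ carries the weak topology, and $d_P$ denotes the Prokhorov metric.

I use two textbook facts about a compact metric space $X$. First, $\Delta(X)$ is compact and is metrized by $d_P$ \citep[Sections 5 and 6]{Billingsley}. Second, continuous functions are dense in $L^1(\nu)$ for each $\nu\in\Delta(X)$ \citep[Theorem 3.14]{Rudin}.

\paragraph{Beliefs.} Let $(T_i^*,\kappa_i)_{i\in\mathcal I}$ be the universal type space over $\Theta$. Type $t_i$ holds the belief $\kappa_i(t_i)\in\Delta(\Theta\times T^*_{-i})$, whose marginal on $\Theta$ is the \emph{first-order belief} $t_i^1$. The type is \emph{certain} of a set of opponent type profiles if that set contains a Borel set to which $\kappa_i(t_i)$ gives probability one.

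\subsection{Restriction on Beliefs}

Observations $(Z_1,Z_2,\dots)$ have an arbitrary joint law $P$, and all players see $Z^n=(Z_1,\dots,Z_n)$. A \emph{learning rule} $\mu$ assigns an element of $\Delta(\Theta)$ to each finite data set. A nonempty class $\mathcal M$ of rules is given, and it generates the set of \emph{plausible beliefs}
\[
\B(Z^n)=\{\mu(Z^n):\mu\in\mathcal M\}.
\]

For $\B\subseteq\Delta(\Theta)$, let $B_i^1$ consist of the types with $t_i^1\in\B$, and let $B_i^{k+1}$ consist of the types certain of $\prod_{j\neq i}B_j^k$. The types with \emph{common certainty} of $\B$ are $T_i^{\B}=\bigcap_{k\geq1}B_i^k$. Certainty is preserved by countable intersections, so
\begin{equation}\label{eq:closed}
\text{each $t_i\in T_i^{\B}$ has $t_i^1\in\B$ and is certain of $T_{-i}^{\B}$.}
\end{equation}
When $\B$ is a singleton, so is $T_i^{\B}$. Hence $T_i^{\B}$ is nonempty whenever $\B$ is. The types \emph{permitted} by the data are those in $T_i^{\B(Z^n)}$.

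\subsection{Analyst's Confidence Set}

The solution concept is interim correlated rationalizability \citep{DFM}. Start from $S_i^0[t_i]=A_i$. An action belongs to $S_i^{k+1}[t_i]$ if it is a best reply to some $\pi\in\Delta(\Theta\times T^*_{-i}\times A_{-i})$ that has marginal $\kappa_i(t_i)$ and satisfies
\[
a_{-i}\in S^k_{-i}[t_{-i}]:=\prod_{j\neq i}S_j^k[t_j]\qquad\text{$\pi$-almost surely.}
\]
The \emph{rationalizable} actions are $S_i^\infty[t_i]=\bigcap_kS_i^k[t_i]$. The same recursion with strict (that is, unique) best replies defines sets $\widehat S_i^k[t_i]$. Their intersection $\widehat S_i^\infty[t_i]$ is the set of \emph{strictly rationalizable} actions.\footnote{One may instead require membership in a family of sets in which every action is a strict best reply to a conjecture supported on the family. By induction, such a family survives every round of the strict recursion, so the theorem covers that definition too.}

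\begin{definition}
Let $\underline p^n(a_i)$ be the probability that $a_i\in S_i^\infty[t_i]$ for all $t_i\in T_i^{\B(Z^n)}$, and let $\overline p^n(a_i)$ be the probability that this holds for at least one such $t_i$. The interval $[\underline p^n(a_i),\overline p^n(a_i)]$ is the \emph{confidence set} for $a_i$.\footnote{As in \citet{Liang}, the definition presumes that these two events are measurable.}
\end{definition}

\section{Asymptotic Results}\label{sec:asymptotic}

The only hypothesis on learning is that the plausible beliefs collapse to a point.

\begin{assumption}[Uniform Convergence]\label{ass:uniform}
For some $\mu^\infty\in\Delta(\Theta)$, the distance
$D_n:=\sup_{\mu\in\mathcal M}d_P(\mu(Z^n),\mu^\infty)$
tends to zero $P$-almost surely.
\end{assumption}

The belief $\mu^\infty$ need not be a point mass. Write $t_i^\infty$ for the type with common certainty of $\{\mu^\infty\}$. This type has first-order belief $\mu^\infty$ and is certain that the opponents' types are $t_{-i}^\infty$.

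\begin{theorem}[\citealp{Liang}]\label{thm:main}
Under Assumption \ref{ass:uniform}, the following hold for each player $i$ and action $a_i$ as $n\to\infty$.
\begin{itemize}
\item[(a)] If $a_i\in\widehat S_i^\infty[t_i^\infty]$, then $\underline p^n(a_i)$ and $\overline p^n(a_i)$ both tend to $1$.
\item[(b)] If $a_i\notin S_i^\infty[t_i^\infty]$, then $\underline p^n(a_i)$ and $\overline p^n(a_i)$ both tend to $0$.
\end{itemize}
\end{theorem}

In words, the limiting game is a reliable guide in large samples, except possibly for actions whose justification involves a tie.

The proof, given in full in the appendix, produces an $\epsilon>0$ such that every permitted type $t_i$ satisfies
\begin{equation}\label{eq:sandwich}
\widehat S_i^\infty[t_i^\infty]\subseteq S_i^\infty[t_i]\subseteq S_i^\infty[t_i^\infty]
\end{equation}
whenever $D_n<\epsilon$. The left inclusion gives Part (a) and the right one gives Part (b). Lemma \ref{lem:one} establishes the corresponding inclusions for one player facing a fixed set of opponent actions. Lemma \ref{lem:rounds} applies them round by round.

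\section{Extensions}

\paragraph{Lasting Disagreement.} The radius $\epsilon$ depends only on the game and on $\mu^\infty$, and the proof uses Assumption \ref{ass:uniform} only to ensure that $D_n<\epsilon$ eventually. So the theorem remains true if $\limsup_nD_n<\epsilon$ almost surely. Liang describes an extension of this kind in her Section 6.

\paragraph{Finite Samples.} If $D_n$ is measurable, then \eqref{eq:sandwich} and Markov's inequality give, for every $n$,
\[
\underline p^n(a_i)\geq1-\frac{\mathbb E(D_n)}{\epsilon}\ \text{ in case (a)},
\qquad
\overline p^n(a_i)\leq\frac{\mathbb E(D_n)}{\epsilon}\ \text{ in case (b)}.
\]
The first bound has the form of Liang's Proposition 1, a separate result in which Lipschitz payoffs are used to make the constant explicit. The present argument gives no formula for $\epsilon$, and Theorem \ref{thm:main} needs none.

\section{Conclusion}

Rationalizability involves infinitely many orders of belief, but a finite game has only finitely many sets of actions. When the same restriction on first-order beliefs is imposed at every order, it is enough to control best replies against each of these sets. Both parts of Liang's theorem then follow from continuity of expected utility.

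\appendix
\bigskip
\begin{center}
{\Large Appendix}
\end{center}

\section{Proofs for Section \ref{sec:asymptotic}}

For $\nu\in\Delta(\Theta)$ and $R\subseteq A_{-i}$, let $\BR_i(\nu,R)$ be the set of actions that are best replies to some $\rho\in\Delta(\Theta\times R)$ with marginal $\nu$ on $\Theta$. Define $\SBR_i(\nu,R)$ in the same way with strict best replies. Both sets are empty if $R$ is. By conditioning on $\theta$, any such $\rho$ can be described by a Borel map $\sigma:\Theta\to\Delta(R)$: draw $\theta$ from $\nu$, and then $a_{-i}$ from $\sigma(\theta)$. Conversely, every such map defines a $\rho$ with marginal $\nu$.

\subsection{Two Lemmas}

\begin{lemma}\label{lem:one}
There is an $\epsilon>0$ such that $d_P(\nu,\mu^\infty)<\epsilon$ implies
\[
\SBR_i(\mu^\infty,R)\subseteq\BR_i(\nu,R)\subseteq\BR_i(\mu^\infty,R)
\qquad\text{for all $i\in\mathcal I$ and $R\subseteq A_{-i}$.}
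\]
\end{lemma}

\begin{proof}
There are finitely many triples $(i,a_i,R)$, so it suffices to find a radius for each one. We may assume $R\neq\emptyset$.

Suppose first that $a_i\in\SBR_i(\mu^\infty,R)$. Then some Borel map $\sigma:\Theta\to\Delta(R)$ satisfies
\begin{equation}\label{eq:strict}
\int_\Theta\big[u_i(a_i,\sigma(\theta),\theta)-u_i(a_i',\sigma(\theta),\theta)\big]\,d\mu^\infty>0
\qquad\text{for all }a_i'\neq a_i.
\end{equation}
We may take $\sigma$ to be continuous. Indeed, approximate it in $L^1(\mu^\infty)$ by a continuous map into $\mathbb R^R$, and compose with the Euclidean projection onto the simplex $\Delta(R)$. The projection is $1$-Lipschitz and fixes $\sigma(\theta)$, so it does not increase the error. Since payoffs are bounded, a small enough error preserves \eqref{eq:strict}. The finitely many integrands in \eqref{eq:strict} are now continuous, so their integrals remain positive under every $\nu$ near $\mu^\infty$. For these beliefs, $a_i\in\BR_i(\nu,R)$.

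Suppose next that $a_i\notin\BR_i(\mu^\infty,R)$. The set of $\rho\in\Delta(\Theta\times R)$ to which $a_i$ is a best reply is defined by weak inequalities between integrals of continuous functions. It is therefore closed, and hence compact. Taking marginals is continuous, so its image $\{\nu:a_i\in\BR_i(\nu,R)\}$ is also compact. This image omits $\mu^\infty$, so it omits a ball around $\mu^\infty$.
\end{proof}

Abbreviate $L_i^k=\widehat S_i^k[t_i^\infty]$ and $H_i^k=S_i^k[t_i^\infty]$.

\begin{lemma}\label{lem:rounds}
Let $\epsilon$ be as in Lemma \ref{lem:one}, and suppose $d_P(\nu,\mu^\infty)<\epsilon$ for all $\nu\in\B$. Then
\[
L_i^k\subseteq S_i^k[t_i]\subseteq H_i^k
\qquad\text{for all $k\geq0$, $i\in\mathcal I$ and $t_i\in T_i^{\B}$.}
\]
\end{lemma}

\begin{proof}
The definition of $S_i^{k+1}$ gives two facts about any type $t_i$ and any $R\subseteq A_{-i}$.
\begin{itemize}
\item[(i)] If $t_i$ is certain that $S_{-i}^k[t_{-i}]\subseteq R$, then $S_i^{k+1}[t_i]\subseteq\BR_i(t_i^1,R)$. Given $\pi$, let $\rho$ be its marginal on $\Theta\times A_{-i}$.
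\item[(ii)] If $t_i$ is certain that $R\subseteq S_{-i}^k[t_{-i}]$, then $\BR_i(t_i^1,R)\subseteq S_i^{k+1}[t_i]$. Given $\sigma$, let $\pi$ draw $(\theta,t_{-i})$ from $\kappa_i(t_i)$ and then $a_{-i}$ from $\sigma(\theta)$.
\end{itemize}
Neither construction changes the expected payoff of any action, so both facts also hold for $\widehat S$ and $\SBR$.

For $k=0$, all three sets in the lemma equal $A_i$. Assume the claim at $k$ for all players, and take $t_i\in T_i^{\B}$. By \eqref{eq:closed}, Lemma \ref{lem:one} applies to $\nu=t_i^1$, and $t_i$ is certain that $L_{-i}^k\subseteq S_{-i}^k[t_{-i}]\subseteq H_{-i}^k$. Also, $t_i^\infty$ is certain of $t_{-i}^\infty$. Therefore
\begin{align*}
L_i^{k+1}&\subseteq\SBR_i(\mu^\infty,L_{-i}^k)\subseteq\BR_i(t_i^1,L_{-i}^k)\subseteq S_i^{k+1}[t_i],\\
S_i^{k+1}[t_i]&\subseteq\BR_i(t_i^1,H_{-i}^k)\subseteq\BR_i(\mu^\infty,H_{-i}^k)\subseteq H_i^{k+1}.
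\end{align*}
In each line, the three inclusions follow from (i), Lemma \ref{lem:one}, and (ii), in that order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Almost surely, $D_n<\epsilon$ for all large $n$. For such $n$, apply Lemma \ref{lem:rounds} to $\B(Z^n)$ and intersect over $k$. This gives \eqref{eq:sandwich} for every type in the nonempty set $T_i^{\B(Z^n)}$. So $a_i$ is rationalizable for all of these types in case (a), and for none of them in case (b). The indicators of the two events defining $\underline p^n(a_i)$ and $\overline p^n(a_i)$ thus converge almost surely to $1$ in case (a) and to $0$ in case (b). By bounded convergence, so do their expectations. \qed

\end{document}
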